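# Finite model property of subframe logics without long chordless paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a normal modal logic *chorded* if its axioms force every sufficiently long edge-coloured path to have a chord between two edges of the same colour. We prove that every chorded logic valid in the finite subframes of its canonical frame has the finite model property. This extends a theorem of Dvorkin on pretransitive analogues of K4, and pretransitivity is not required. For universal classes of frames we also prove a converse. As an application, all canonical subframe-hereditary weakly 2-transitive logics have the finite model property. Canonicity cannot be omitted here.

## 1. Introduction

A Kripke-complete logic is *subframe-hereditary* if the class of its frames is closed under subframes. All such logics containing K4 have the finite model property [Fin85], and the same holds above wK4 [BGJ11]. In general, closure under subframes is not enough [Wol93]. Even a universal first-order condition on frames may give an undecidable logic (see [MOW12] and the references there).

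Kudinov and Shapirovsky [KS25] proved the finite model property for canonical subframe-hereditary extensions of $\mathrm K+\Diamond^{m+1}p\to\Diamond p\vee p$. Dvorkin [Dvo25] considered weaker base logics. Put $\sigma_1:=p$, $\sigma_{n+1}:=p\wedge\Diamond\sigma_n$, and
$$\mathrm{K4}_{\Diamond^2\sigma_n}:=\mathrm K+\Diamond^2\sigma_n\to\Diamond p,\qquad \mathrm{GL}_{\Diamond^2\sigma_n}:=\mathrm K+\Diamond p\to\Diamond(p\wedge\neg\Diamond\sigma_n).$$
The frames of the first logic are defined by the condition
$$w\,R\,u\,R\,v_1\,R\cdots R\,v_n\ \Rightarrow\ \bigvee_{i=1}^n w\,R\,v_i. \tag{1.1}$$
By [Dvo25, Theorems 3.1 and 3.2], a logic $\Lambda$ has the finite model property in each of the following cases:

- **(A)** $\Lambda$ contains some $\mathrm{K4}_{\Diamond^2\sigma_n}$ and is valid in the finite subframes of its canonical frame;
- **(B)** $\Lambda$ contains some $\mathrm{GL}_{\Diamond^2\sigma_n}$ and is valid in the finite conversely well-founded semisubframes of its canonical frame.

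Here $(W,R)$ is a *semisubframe* of $(W_0,R_0)$ if $W\subseteq W_0$ and $R=R^*\cap R_0$. The proofs in [KS25, Dvo25] select maximal worlds of the canonical model and so depend on pretransitivity. More recently, Jiewertz [Jie26] proved the finite model property of the least $n$-transitive logics and of $\mathrm K+\Diamond^np\to\Diamond^mp$ for $n>m>0$. That work does not treat subframe-hereditary extensions.

We replace the base logic in (A) by a combinatorial condition, which we call being *chorded*. It covers the logics in (A), the logics of their converse frames, all weakly 2-transitive subframe-hereditary logics, and some logics that are not pretransitive.

For universal classes of frames, this condition is exact. It holds if and only if finite selective submodels can be found through every world of the canonical model. It also holds if and only if the finite model property survives adding boundedly many worlds to the frames and imposing further universal conditions.

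Problem 3 of [KS25] asks whether the logic of a class of weakly $m$-transitive frames closed under subframes must have the finite model property. For $m=2$, the first case beyond wK4, we show that the answer is positive if the logic is canonical and negative in general. We also show that semisubframes cannot be replaced by subframes in (B), which answers a question in [Dvo25, Section 7.2].

The rest of the text is arranged as follows.

Section 2 fixes notation and recalls standard facts.

Section 3 introduces chorded logics and states the main results.

Section 4 contains the combinatorial arguments.

Section 5 proves the finite model property by a Baire category argument.

Section 6 proves the converse and gives the two counterexamples.

Section 7 lists open problems.

## 2. Basic concepts

For background see [CZ97] or [BdRV01].

### 2.1. Logics and frames

A *logic* is a normal unimodal logic in a language with countably many variables. We write $\Diamond^{+n}\varphi:=\bigvee_{i=1}^n\Diamond^i\varphi$ and $\Box^{+n}\varphi:=\bigwedge_{i=1}^n\Box^i\varphi$.

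In a frame $(W,R)$, a world $w$ *sees* $v$ if $wRv$. The transitive and reflexive transitive closures of $R$ are $R^+$ and $R^*$. A *subframe* is the restriction of a frame to a nonempty subset. A frame is *$n$-transitive* if $R^{n+1}\subseteq\bigcup_{i=1}^nR^i$, and *weakly $n$-transitive* if $R^{n+1}\subseteq\bigcup_{i=0}^nR^i$. The same terms apply to logics containing the corresponding Sahlqvist axioms.

The logic of a class of frames $\mathcal C$ is denoted by $\mathrm{Log}(\mathcal C)$. A logic has the *finite model property* if it is the logic of a class of finite frames.

**Lemma 2.1.** *If $\mathcal C$ is closed under subframes, then $\mathrm{Log}(\mathcal C)$ is subframe-hereditary.*

*Proof.* Let $s$ be a variable not in $\varphi$, and obtain $\varphi^s$ by recursively replacing each $\Diamond\psi$ by $\Diamond(s\wedge\psi)$. Then $s\to\varphi^s$ is valid in a frame iff $\varphi$ is valid in all its subframes. Hence $\mathrm{Log}(\mathcal C)$ contains $s\to\varphi^s$ whenever it contains $\varphi$, and the claim follows. ∎

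A class of frames is *universal* if it is defined by universal first-order sentences in $R$ and $=$. Equivalently, it is closed under isomorphisms, subframes and ultraproducts. The logic of a first-order definable class is canonical [Fin75]. So the logic of a universal class is canonical and subframe-hereditary.

### 2.2. Selective sets

Let $\mathcal M=(W,R,\vartheta)$ be a model, $\Psi$ a finite set of formulas, and $K\subseteq W$.

**Definition 2.1.** A set $Y\subseteq W$ is *$\Psi$-selective outside $K$* if, for all $y\in Y\setminus K$ and $\psi\in\Psi$,
$$\mathcal M,y\vDash\Diamond\psi\ \Rightarrow\ R(y)\cap\vartheta(\psi)\cap Y\ne\emptyset.$$
For $K=\emptyset$ we say that $Y$ is *$\Psi$-selective*.

Let $\Psi^\zeta$ consist of all $\psi$ such that $\Diamond\psi$ is a subformula of $\zeta$. The following standard fact is proved by induction on subformulas.

**Lemma 2.2.** *Restricting a model to a nonempty $\Psi^\zeta$-selective set preserves the truth value of $\zeta$ at each world of this set.*

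### 2.3. Canonical model

For a consistent logic $\Lambda$, let $\mathcal M_\Lambda=(W_\Lambda,R_\Lambda,\vartheta_\Lambda)$ be its canonical model and $\mathcal F_\Lambda$ its canonical frame. The logic is *canonical* if it is valid in $\mathcal F_\Lambda$. Every Sahlqvist formula in $\Lambda$ is valid in $\mathcal F_\Lambda$.

The sets $\vartheta_\Lambda(\varphi)$ form a base of a compact Hausdorff topology on $W_\Lambda$. They are exactly the clopen sets, so there are only countably many clopen sets. The relation $R_\Lambda$ is closed in $W_\Lambda\times W_\Lambda$.

## 3. Chorded logics

### 3.1. Definitions and examples

**Definition 3.1.** A *$k$-coloured path* of length $m$ is a sequence $u_0\,R\,u_1\,R\cdots R\,u_m$ together with a map $c:\{1,\dots,m\}\to\{1,\dots,k\}$. We regard $c(i)$ as the colour of the edge from $u_{i-1}$ to $u_i$. A *chord* is a pair $(i,j)$ such that
$$i\ne j,\qquad c(i)=c(j),\qquad u_{i-1}\,R\,u_j.$$
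A path is *simple* if its worlds are distinct. A class of frames is *chorded* if for every $k\ge1$ there is $N$ such that every $k$-coloured path of length $N$ in its frames has a chord.

Both $i<j$ and $i>j$ are allowed in a chord. Subpaths of chordless paths are chordless.

For $c:\{1,\dots,N\}\to\{1,\dots,k\}$, put
$$\pi_N:=p_N,\qquad \pi_{i-1}:=p_{i-1}\wedge\Diamond\pi_i\wedge\bigwedge_{j\ne i,\ c(j)=c(i)}\neg\Diamond p_j,\qquad \mathrm{Ch}_c:=\neg\pi_0.$$
If $\pi_0$ is true at a world, its nested diamonds give a path that is chordless under $c$. Conversely, given such a path, make each $p_j$ true only at $u_j$. Then $\pi_0$ is true at $u_0$. So $\mathrm{Ch}_c$ is valid in a frame iff every path coloured by $c$ has a chord.

**Definition 3.2.** A logic is *chorded* if for every $k\ge1$ there is $N$ such that it contains $\mathrm{Ch}_c$ for all $c:\{1,\dots,N\}\to\{1,\dots,k\}$.

Thus $\mathcal C$ is chorded iff $\mathrm{Log}(\mathcal C)$ is, and extensions of chorded logics are chorded. The formulas $\mathrm{Ch}_c$ are Sahlqvist, so the canonical frame of a chorded logic is chorded, with the same bounds.

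**Lemma 3.1.** *In a chordless $k$-coloured path, each world is the source of at most $k$ edges and the target of at most $k$ edges. If a class has arbitrarily long chordless $k$-coloured paths, then it has arbitrarily long simple ones.*

*Proof.* Two edges of the same colour with a common source or a common target give a chord. This proves the first claim.

Hence a chordless path of length $m$ visits at least $m/k$ worlds. At most $\sum_{i<n}k^i$ of them can be reached from $u_0$ by fewer than $n$ edges of the path. So for large $m$, a shortest route along these edges to some world has length at least $n$. This route is simple. It is chordless in the inherited colouring, since its edges are distinct edges of the original path. ∎

For a class $\mathcal C$ and $d\in\omega$, let $\mathcal C^{+d}$ consist of the frames from which one can delete at most $d$ worlds so that the remainder is empty or belongs to $\mathcal C$. If $\mathcal C$ is universal, then $\mathcal C^{+d}$ is closed under isomorphisms, subframes and ultraproducts, so it is universal too.

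**Proposition 3.1.** *The following classes are chorded:*

1. *the $\mathrm{K4}_{\Diamond^2\sigma_n}$-frames, for each $n\ge1$;*
2. *the frames all of whose finite subframes are weakly 2-transitive;*
3. *for each $m$, the frames in which $x_1Ry_1,\dots,x_mRy_m$ imply $x_iRy_j$ for some $i\ne j$;*
4. *for chorded $\mathcal C$, the classes $\mathcal C^{+d}$ and $\{(W,R^{-1})\mid(W,R)\in\mathcal C\}$.*

*Proof.* (1) We use [Dvo25, Proposition 4.1]. It states that if $u^i_0,\dots,u^i_n$, for $0\le i\le n^n$, are paths in a $\mathrm{K4}_{\Diamond^2\sigma_n}$-frame with $u^i_nR^*u^{i+1}_0$ for all $i<n^n$, then $u^i_jRu^{i'}_{j+1}$ for some $i<i'$ and $j<n$.

Cut a $k$-coloured path of length $n(n^nk^n+1)$ into segments of length $n$. Some $n^n+1$ segments carry the same sequence of colours. The cited proposition applied to them gives a chord.

(2) is proved in Section 4.1.

(3) A $k$-coloured path of length $km$ has $m$ edges of one colour.

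(4) By Lemma 3.1, the deleted worlds occupy at most $dk+1$ positions of a chordless $k$-coloured path. The other positions form at most $dk+2$ chordless paths in a frame of $\mathcal C$, so the total length is bounded. Finally, the reversal of a chordless path is chordless in the converse frame. ∎

The class in (3) is universal. For $m\ge2$ it contains the frame on $\omega$ with $iRj\iff j\le i+1$, so its logic is not weakly $n$-transitive for any $n$.

In (2), the number 2 cannot be raised to 3. Consider the frame on $\omega$ in which $iRj$ iff $j=i+1$ or $j-i$ is positive and even. In any subframe, a shortest path between two worlds contains at most two numbers of each parity. So all subframes are 3-transitive. But the path $0,1,2,\dots$ coloured by parity is chordless.

### 3.2. The main results

**Theorem 3.1.** *Let $\Lambda$ be a consistent chorded logic.*

1. *For every finite $\Psi$, every world of $\mathcal M_\Lambda$ belongs to a finite $\Psi$-selective set.*
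2. *If $\Lambda$ is valid in the finite subframes of its canonical frame, then it has the finite model property.*

By Proposition 3.1(1), this contains (A). The next theorem is the converse.

**Theorem 3.2.** *For a nonempty universal class of frames $\mathcal C$, the following are equivalent:*

1. *$\mathcal C$ is chorded;*
2. *for every finite $\Psi$, every world of $\mathcal M_{\mathrm{Log}(\mathcal C)}$ belongs to a finite $\Psi$-selective set;*
3. *for every $d\in\omega$, the logic of every universal subclass of $\mathcal C^{+d}$ has the finite model property.*

An individual logic can of course have the finite model property without being chorded, as K does.

Theorem 3.1 and Proposition 3.1(2) give the following.

**Corollary 3.1.** *Every canonical subframe-hereditary weakly 2-transitive logic has the finite model property. Hence it is decidable whenever it is finitely axiomatizable.*

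The assumption about the canonical frame cannot be replaced by subframe-heredity alone, either in these results or in (A).

**Theorem 3.3.** *There is a Kripke-complete subframe-hereditary logic that contains $\mathrm{K4}_{\Diamond^2\sigma_2}$, is 2-transitive, and lacks the finite model property.*

**Theorem 3.4.** *There is a Kripke-incomplete logic that contains $\mathrm{GL}_{\Diamond^2\sigma_2}$ and is valid in all conversely well-founded subframes of its canonical frame.*

## 4. Paths in frames and models

### 4.1. Paths in weakly 2-transitive frames

We prove Proposition 3.1(2). Weak 2-transitivity of the subframe on $\{x_0,\dots,x_3\}$ gives
$$x_0Rx_1Rx_2Rx_3\ \Rightarrow\ x_0=x_3\ \vee\ x_0Rx_2\ \vee\ x_1Rx_3\ \vee\ x_0Rx_3. \tag{4.1}$$

Suppose that the class is not chorded. Take the least $k$ for which it has arbitrarily long chordless $k$-coloured paths. By minimality, there is $L\ge1$ such that any $L$ consecutive edges of such a path carry all $k$ colours.

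By Lemma 3.1, for each $m$ there is a simple chordless $k$-coloured path $u_{-m},\dots,u_m$. Write $i\to j$ if $i<j$ and $u_iRu_j$. Passing to a pointwise limit along a subsequence, we obtain a relation $\to$ on $\mathbb Z$ and a colouring $c:\mathbb Z\to\{1,\dots,k\}$ with these properties:

- (a) $i-1\to i$ for all $i$, and $i\to j$ implies $i<j$;
- (b) $i_0\to i_1\to i_2\to i_3$ implies $i_0\to i_2$ or $i_1\to i_3$ or $i_0\to i_3$;
- (c) if $i<j$ and $c(i)=c(j)$, then $i-1\not\to j$;
- (d) any $L$ consecutive integers carry all colours.

An *out-gap* of $x$ is a maximal interval in $\{j>x\mid x\not\to j\}$. An *in-gap* of $x$ is a maximal interval in $\{i<x\mid i\not\to x\}$. Properties (a)–(d) also hold for the relation $\{(i,j)\mid -j\to-i\}$ and the colouring $i\mapsto c(1-i)$. This symmetry exchanges the two kinds of gaps.

Consider an out-gap of $x$ with first element $y+1$. By (a) and maximality, $x\to y$. Moreover,
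$$y\to t\quad\text{for every }t\text{ in this gap}. \tag{4.2}$$
This holds for $t=y+1$, and the induction step is (b) applied to $x\to y\to t\to t+1$.

By (4.2) and (c), the colour $c(y+1)$ does not recur in the gap. By (d), the gap has at most $L$ elements. By symmetry, so does every in-gap.

Call $\ell\ge1$ *frequent* if, for every $r$, some integer has at least $r$ out-gaps of size at least $\ell$, or at least $r$ in-gaps of size at least $\ell$. By (c), (d) and the bound just proved, every integer has infinitely many out-gaps. So $1$ is frequent, whereas $L+1$ is not. To reach a contradiction, we show that $\ell+1$ is frequent whenever $\ell$ is.

Fix $r\ge1$. By symmetry, we may assume that some $x$ has $k(rL+1)$ out-gaps of size at least $\ell$. Among them choose gaps $[y_s+1,z_s]$, $0\le s\le rL$, listed in increasing order, whose first elements have the same colour. Put $w:=y_{rL}+1$, so that $x\not\to w$.

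Let $s<rL$. By (c), $y_s\not\to w$. If $t\to w$ for some $t\in[y_s+1,z_s]$, then $x\to y_s\to t\to w$ by (4.2). This violates (b), because $x\not\to t$, $y_s\not\to w$ and $x\not\to w$.

Thus each of the $rL$ disjoint intervals $[y_s,z_s]$, $s<rL$, lies in an in-gap of $w$. These intervals have size at least $\ell+1$, and one in-gap contains at most $L$ of them. Hence $w$ has at least $r$ in-gaps of size at least $\ell+1$. ∎

### 4.2. Paths in finite selective sets

The next proposition does not produce finite selective sets. It says that those which exist can be made uniformly small.

**Proposition 4.1.** *There is a computable function $h$ with the following property. Let $k,N\ge1$, let $\mathcal M$ be a model without chordless $k$-coloured paths of length $N$, and let $|\Psi|\le k$. If $x$ belongs to a finite set that is $\Psi$-selective outside $K$, then $x$ belongs to such a set of size at most $h(k,N)$.*

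For the proof, fix a finite set $Y\ni x$ that is $\Psi$-selective outside $K$ and is minimal with these properties.

The *demands* of a world $y\in Y\setminus K$ are the sets $R(y)\cap\vartheta(\psi)\cap Y$, where $\psi\in\Psi$ and $y\vDash\Diamond\psi$. Worlds of $Y\cap K$ have no demands. So each world has at most $k$ demands, and all demands are nonempty.

For $A,B\subseteq Y$, write $A\rightsquigarrow B$ if some demand of a world in $A$ is contained in $B$. Minimality of $Y$ gives
$$\emptyset\ne B\subseteq Y\setminus\{x\}\ \Rightarrow\ Y\setminus B\rightsquigarrow B. \tag{4.3}$$

A *strict path* of length $m$ is a sequence $u_0,D_1,u_1,\dots,D_m,u_m$ such that each $u_j$ belongs to $Y$, each $D_i$ is a demand of $u_{i-1}$, and
$$u_j\in D_i\iff j=i\qquad(1\le i\le m,\ 0\le j\le m).$$
It is *inside* $A$ if $u_0\in A$ and all $D_i\subseteq A$.

If we colour the $i$-th edge by a formula defining $D_i$, we obtain a chordless path. Therefore
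$$\text{every strict path has length less than }N. \tag{4.4}$$

Call a set $B$ *linked* if for all $u,v\in B$ there is a strict path from $u$ to $v$ inside $B$.

**Lemma 4.1.** *Let $m\ge1$, let $A,B_1,\dots,B_m$ be pairwise disjoint, and let $B_1\rightsquigarrow\dots\rightsquigarrow B_m$ be linked sets. Let $P$ be a strict path inside $A$ whose last world has a demand $D\subseteq B_1$. Then, for every $v\in B_m$, the path $P$ extends by at least $m$ steps to a strict path inside $A\cup B_1\cup\dots\cup B_m$ ending at $v$.*

*Proof.* Let $m=1$. Take a strict path inside $B_1$ from an element of $D$ to $v$. Let $Q$ be its final part, starting at the last world that belongs to $D$.

Then $P,D,Q$ is a strict path. Indeed, $D$ contains only the first world of $Q$. The demands used in $P$ lie in $A$, so they contain no world of $Q$. The set $D$ and the demands used in $Q$ lie in $B_1$, so they contain no world of $P$.

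For $m>1$, repeat this step. For each $i<m$, end the path in $B_i$ at a world having a demand contained in $B_{i+1}$. ∎

Define *blocks* inductively. Singletons in $Y$ are blocks. If $m\ge2$ and $B_1,\dots,B_m$ are pairwise disjoint blocks with
$$B_1\rightsquigarrow B_2\rightsquigarrow\dots\rightsquigarrow B_m\rightsquigarrow B_1,$$
then their union is a block with *parts* $B_1,\dots,B_m$. This repeated contraction of cycles is modelled on the algorithm for optimum branchings [Edm67].

By induction, every block is linked. To get from one part to another, first move within the initial part to a world with a demand contained in the next part, and then apply Lemma 4.1 along the cycle. By Lemma 4.1 and (4.4),
$$B_0\rightsquigarrow\dots\rightsquigarrow B_m\text{ for pairwise disjoint blocks}\ \Rightarrow\ m<N. \tag{4.5}$$
In particular, a block has at most $N$ parts.

**Lemma 4.2.** *The size of a block is bounded by a number $b$ computable from $k$ and $N$.*

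*Proof.* Fix a construction tree of a block $B$. Let $B_0\subset B_1\subset\dots\subset B_t=B$ be a longest branch, so that $B_0$ is a singleton and $B_{s-1}$ is a part of $B_s$. The subtree at $B_s$ has height $s$, so $|B_s|\le N^s$. It remains to bound $t$.

For $1\le s\le t$, choose $e_s\in B_{s-1}$ and a demand $E_s$ of $e_s$ contained in the part of $B_s$ that follows $B_{s-1}$. The sets $E_s\subseteq B_s\setminus B_{s-1}$ are nonempty and disjoint, hence distinct. Let $f(s)$ be the least $r$ with $e_s\in B_r$. The worlds of $B_r$ have at most $kN^r$ demands in total, so
$$f(s)<s,\qquad |f^{-1}(r)|\le kN^r. \tag{4.6}$$

Put $\delta(0):=0$, $\delta(s):=\delta(f(s))+1$, and $B_{-1}:=\emptyset$. We claim that each $v\in B_s\setminus B_{s-1}$ is the end of a strict path inside $B_s$ of length at least $\delta(s)$.

This is trivial for $s=0$. For $s>0$, the induction hypothesis gives a strict path inside $B_{f(s)}\subseteq B_{s-1}$ that ends at $e_s$ and has length at least $\delta(s)-1$. Lemma 4.1 extends it along the cycle of parts of $B_s$ to $v$. This proves the claim. By (4.4),
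$$\delta(s)<N\quad\text{for all }s. \tag{4.7}$$

The finite sequences $(f(1),\dots,f(t))$ of natural numbers satisfying (4.6) and (4.7) form a decidable finitely branching tree under extension. Suppose that it has an infinite branch $f$. Declaring $f(s)$ to be the parent of $s$ makes $\omega$ a finitely branching tree of height less than $N$, which is impossible. By König's lemma, the lengths $t$ are bounded. A bound can be computed by testing the lengths in turn. ∎

*Proof of Proposition 4.1.* Partition $Y$ into as few blocks as possible, and call these blocks *cells*. There is no $\rightsquigarrow$-cycle through two or more distinct cells, since such cells could be merged.

By (4.3), for each cell $B$ not containing $x$ there is another cell $A$ with $A\rightsquigarrow B$. Going backwards, we see that every cell is reached from the cell of $x$ by a chain of distinct cells. By (4.5), this chain has fewer than $N$ steps.

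A demand is contained in at most one cell, so each cell has at most $kb$ successors under $\rightsquigarrow$. Hence
$$|Y|\le h(k,N):=b\sum_{i<N}(kb)^i.\qquad∎$$

## 5. Finite model property

We prove Theorem 3.1. Fix a consistent chorded logic $\Lambda$ and a finite set $\Psi$. We work in $\mathcal M_\Lambda=(W,R,\vartheta)$ and write "selective" for "$\Psi$-selective". Put $k:=\max(1,|\Psi|)$, choose $N$ as in Definition 3.2, and put $h:=h(k,N)$.

For $K\subseteq W$, let $G(K)$ be the union of all finite sets that are selective outside $K$. The operator $G$ is monotone, and $K\subseteq G(K)$. We must show that $G(\emptyset)=W$.

**Lemma 5.1.** *If $K\subseteq G(K')$, then $G(K)\subseteq G(K')$.*

*Proof.* Let $Y$ be finite and selective outside $K$. For each $y\in Y\cap K$, add to $Y$ a finite set that contains $y$ and is selective outside $K'$. The result is finite and selective outside $K'$. ∎

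**Lemma 5.2.** *If $K$ is closed, then $G(K)$ is closed. If $(K_\alpha)$ is a nonempty chain of closed sets, then $G(\bigcap_\alpha K_\alpha)=\bigcap_\alpha G(K_\alpha)$.*

*Proof.* Let $T(K)$ be the set of tuples $(y_1,\dots,y_h)\in W^h$ whose range is selective outside $K$. It is defined by the condition
$$\bigwedge_{i\le h}\ \bigwedge_{\psi\in\Psi}\Bigl(y_i\in K\ \vee\ y_i\notin\vartheta(\Diamond\psi)\ \vee\ \bigvee_{j\le h}\bigl(y_iRy_j\wedge y_j\in\vartheta(\psi)\bigr)\Bigr).$$
So $T(K)$ is closed if $K$ is. By Proposition 4.1, $G(K)$ is the projection of $T(K)$ to the first coordinate. It is therefore compact, and hence closed.

Now let $x\in\bigcap_\alpha G(K_\alpha)$. The sets $\{\bar y\in T(K_\alpha)\mid y_1=x\}$ form a chain of nonempty compact sets, so they contain a common tuple. Every entry of this tuple that lacks a required witness in the tuple belongs to all $K_\alpha$. Thus $x\in G(\bigcap_\alpha K_\alpha)$. The other inclusion follows from monotonicity. ∎

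Since $G(W)=W$, Lemma 5.2 and Zorn's lemma give a minimal closed set $K$ with $G(K)=W$. Suppose that $K\ne\emptyset$.

Let $y\in K$. For each $\psi\in\Psi$ with $y\vDash\Diamond\psi$, choose $v_\psi\in R(y)\cap\vartheta(\psi)$. Since $G(K)=W$, there is a finite set $Y_\psi\ni v_\psi$ that is selective outside $K$. The finite set $Y:=\{y\}\cup\bigcup_\psi Y_\psi$ is selective outside $K\setminus\{y\}$.

Choose a clopen set $U$ with $U\cap Y=\{y\}$. Then $Y$ is selective outside $K\setminus U$. As $y$ was arbitrary,
$$K=\bigcup_{U\text{ clopen}}\bigl(K\cap U\cap G(K\setminus U)\bigr).$$
By Lemma 5.2, this is a countable union of closed sets. By the Baire category theorem for the nonempty compact Hausdorff space $K$, one of them has nonempty interior in $K$. So there are clopen sets $U$ and $V$ such that
$$\emptyset\ne K\cap V\subseteq U\cap G(K\setminus U).$$

Put $K':=K\setminus V$. This is a proper closed subset of $K$, and it contains $K\setminus U$. Hence $K\cap V\subseteq G(K')$. Also $K'\subseteq G(K')$, so $K\subseteq G(K')$. By Lemma 5.1, $G(K')=W$, contrary to the minimality of $K$.

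Thus $K=\emptyset$, which proves the first part of the theorem.

For the second part, let $\zeta\notin\Lambda$. Take a world $x$ with $x\nvDash\zeta$ and a finite $\Psi^\zeta$-selective set $Y\ni x$. By Lemma 2.2, the subframe on $Y$ refutes $\zeta$. By assumption, it validates $\Lambda$. ∎

By Proposition 4.1, this countermodel can be chosen with at most $h(k,N)$ worlds.

## 6. Necessity of the assumptions

### 6.1. Classes that are not chorded

We prove Theorem 3.2. Suppose that $\mathcal C$ is chorded. Then (2) follows from Theorem 3.1. A nonempty universal subclass of $\mathcal C^{+d}$ is chorded by Proposition 3.1(4), and its logic is canonical and subframe-hereditary. So (3) also follows from Theorem 3.1, the empty subclass being trivial.

Now suppose that $\mathcal C$ is not chorded. We show that (2) and (3) both fail.

By Lemma 3.1 and first-order compactness, for some $k$ a frame of $\mathcal C$ contains an infinite simple chordless path $u_0,u_1,\dots$ with a $k$-colouring $c$. Let $\mathcal P\in\mathcal C$ be the subframe on $\{u_i\mid i\ge1\}$.

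Fix an infinite binary word $t_1t_2\dots$ with no *cube*, that is, no factor $vvv$ with $v$ nonempty. The Thue–Morse word is an example [Thu12].

A *type* is an element of $\{1,\dots,k\}^2\times\{0,1\}$. The type of $u_i$ is $(c(i),c(i+1),t_i)$. Write $a\triangleright b$ if the second entry of $a$ equals the first entry of $b$. Take a variable $q_a$ for each type $a$. The *natural valuation* on $\mathcal P$ makes $q_a$ true exactly at the worlds of type $a$.

Let $\Gamma$ consist of the formula
$$\xi:=\bigwedge_a\Bigl(q_a\to\bigvee_{a\triangleright b}\Diamond q_b\Bigr)$$
and of all formulas
$$\neg\bigl(q_{a_1}\wedge\Diamond(q_{a_2}\wedge\dots\wedge\Diamond q_{a_m})\bigr) \tag{6.1}$$
such that $a_1\triangleright\dots\triangleright a_m$ and the third entries of $a_1,\dots,a_m$ form a cube.

If $u_iRu_j$ and their types are related by $\triangleright$, then $j=i+1$, since the path is chordless. Hence $\Gamma$ is true everywhere in $\mathcal P$ under the natural valuation.

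**Lemma 6.1.** *Let $\Psi$ be the set of all $q_a$. Suppose that in some model a variable $q_a$ is true at $x$ and $\Gamma$ is true throughout $R^*(x)$. Then $x$ belongs to no finite $\Psi$-selective set.*

*Proof.* Inside such a set, $\xi$ yields an infinite path $x=y_0,y_1,\dots$ and types $a_0\triangleright a_1\triangleright\cdots$ with $y_i\vDash q_{a_i}$. Some pair $(y_i,a_i)$ repeats. Going around the resulting loop three times refutes a formula (6.1) at $y_i$. ∎

The theory of $u_1$ under the natural valuation is a world of $\mathcal M_{\mathrm{Log}(\mathcal C)}$. It contains some $q_a$, and it contains $\Box^m\gamma$ for all $m\in\omega$ and $\gamma\in\Gamma$. By Lemma 6.1, (2) fails.

To refute (3), we use finitely many extra worlds to record the types in the frame itself. Call a path $v_0,\dots,v_\ell$ *special* if
$$v_iRv_j\iff j=i+1\qquad(0\le i,j\le\ell)$$
and each $v_i$ with $i<\ell$ has at least two successors.

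We may assume that $\mathcal P$ has no special path of some length $\ell\ge1$. Indeed, otherwise every finite subframe of the successor frame on $\omega$ embeds into $\mathcal P$. The successor frame then belongs to $\mathcal C$, and we use its path $0,1,2,\dots$ from the start.

Number the types $0,\dots,e-1$, where $e=2k^2\ge2$, and put $n:=e+\ell$. Obtain a frame $\mathcal F$ from $\mathcal P$ by adding worlds $g_0,\dots,g_n,z$ and the following edges:

- $g_i\,R\,g_{i+1}$ and $g_i\,R\,z$, for $i<n$;
- $g_a\,R\,u$, for $a<e$ and each $u\in\mathcal P$ whose type is not $a$.

The only special path of length $n$ in $\mathcal F$ is $g_0,\dots,g_n$. To see this, note that a special path meeting $\mathcal P$ has at most $e$ new worlds followed by at most $\ell$ worlds of $\mathcal P$, so it is too short. The only other path of length $n$ among the new worlds is $g_0,\dots,g_{n-1},z$. It is not special, since $g_0Rz$.

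Let $\mathcal D$ be the least universal class containing $\mathcal F$. It consists of the frames all of whose finite subframes embed into $\mathcal F$, and $\mathcal D\subseteq\mathcal C^{+(n+2)}$.

For $i=n,n-1,\dots,0$, let $\theta_i$ be the conjunction of the following formulas:

- $p_i$, all $\neg q_a$, and all $\neg\Diamond p_j$ with $j\le n$ and $j\ne i+1$;
- $\Diamond\theta_{i+1}$ and $\Diamond\neg p_{i+1}$, if $i<n$;
- $\neg\Diamond q_i$, if $i<e$.

Put
$$\varphi:=\theta_0\wedge\Diamond^{+e}\bigvee_aq_a\wedge\Box^{+e}\xi.$$
This formula is true at $g_0$ if we extend the natural valuation by making $p_i$ true only at $g_i$. So $\neg\varphi\notin\mathrm{Log}(\mathcal D)$.

Suppose that $\varphi$ is true at a world $v_0$ of a model on a frame from $\mathcal D$. We show that $\Gamma$ is true in the whole model.

There is a path $v_0,\dots,v_n$ with $v_i\vDash\theta_i$, and it is special. Take any finite subframe containing this path and two successors of each $v_i$ with $i<n$, and embed it into $\mathcal F$. The image of the path is special, so each $v_i$ is sent to $g_i$.

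Let $y$ be a world of this finite subframe with $y\vDash q_a$. Then $y$ differs from all $v_i$ and is not seen by $v_a$. So its image is a world of $\mathcal P$ of type $a$. This has two consequences.

First, $v_bRy$ for every type $b\ne a$. Hence $y$ is reached from $v_0$ in at most $e$ steps, and $y\vDash\xi$. Since the finite subframe may include any given world, $\xi$ is true everywhere.

Second, a path refuting (6.1) could be included in the finite subframe. Its image would refute the same formula in $\mathcal P$ under the natural valuation. So no such path exists.

Therefore $\varphi\to\Box^m\gamma$ belongs to $\mathrm{Log}(\mathcal D)$ for all $m\in\omega$ and $\gamma\in\Gamma$. The domain of a finite model is a finite selective set. By Lemma 6.1, $\varphi$ is not satisfiable in any finite $\mathrm{Log}(\mathcal D)$-frame. Thus (3) fails. ∎

### 6.2. Canonicity

We prove Theorem 3.3. As in classical incompleteness constructions such as [Fin74], ascending chains are used to force infinitely many worlds of a descending chain.

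Let $\mathcal F$ consist of the natural numbers, worlds $a_n$ for $n\in\omega$, and a root $r$ that sees all other worlds. With congruences taken modulo 2, the remaining edges are
$$n\,R\,m\iff m<n\text{ and }m\not\equiv n,$$
$$a_n\,R\,a_m\iff m>n\text{ and }m\equiv n,\qquad a_n\,R\,m\iff m=n\text{ or }m\not\equiv n.$$

We check (1.1) for $n=2$. Let $wRuRv_1Rv_2$. If $w=r$ or $w\in\omega$, then $wRv_2$. Let $w=a_j$. If $v_1$ is some $a_m$, then $wRv_1$. Otherwise $v_1$ and $v_2$ are numbers of different parity, and $w$ sees one of them.

Let $\Lambda$ be the logic of all subframes of $\mathcal F$. It contains $\mathrm{K4}_{\Diamond^2\sigma_2}$, is 2-transitive by (1.1), and is subframe-hereditary by Lemma 2.1. For $i=0,1$, put
$$\alpha_i:=\bigl(p_i\to\Diamond p_i\wedge\neg\Diamond p_{1-i}\wedge\Diamond q_0\wedge\Diamond q_1\bigr)\wedge\bigl(q_i\to\neg\Diamond(q_i\vee p_0\vee p_1)\bigr),$$
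and let
$$\varphi:=\Diamond p_0\wedge\Diamond p_1\wedge\Diamond(q_0\wedge\Diamond q_1)\wedge\Box^{+2}(\alpha_0\wedge\alpha_1).$$
Then $\varphi$ is true at $r$ when $\vartheta(p_i)=\{a_n\mid n\equiv i\}$ and $\vartheta(q_i)=\{n\mid n\equiv i\}$. So $\neg\varphi\notin\Lambda$.

Suppose that $\varphi$ is true at $w$ in a model on a subframe of $\mathcal F$. Put $U:=R^+(w)$, computed in this subframe. Then $r\notin U$, and $\alpha_0\wedge\alpha_1$ holds throughout $U$ by 2-transitivity. Put $P_i:=U\cap\vartheta(p_i)$ and $Q_i:=U\cap\vartheta(q_i)$. These sets are nonempty.

Each world of $P_i$ begins an infinite path in $P_i$. So it is some $a_n$, and $P_i$ contains $a_m$ for infinitely many $m\equiv n$. No world of $P_0$ sees a world of $P_1$, so the indices in $P_0$ and $P_1$ have opposite parities. Thus $P_0\cup P_1$ contains $a_m$ for infinitely many $m$ of each parity.

It follows that every $a_n\in U$ sees a world of $P_0\cup P_1$, whence $Q_0,Q_1\subseteq\omega$. There are no edges within $Q_i$, so its elements all have the same parity. There is an edge from $Q_0$ to $Q_1$, so the two parities differ.

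Consequently, each $a_m\in P_0\cup P_1$ sees a number in $U$ of the same parity as $m$. This number can only be $m$. So $U$ contains infinitely many numbers of each parity, and $U\cap\omega$ contains arbitrarily long paths.

Define the *depth* of a number in $U$ as the greatest length of a path from it in the subframe. Depths are finite and unbounded, and a number of depth $j+1$ sees one of depth $j$. So every finite depth occurs in $U$. We have shown that
$$\Lambda\vdash\varphi\to\Diamond^{+2}(\Diamond^j\top\wedge\neg\Diamond^{j+1}\top)\quad\text{for all }j\in\omega.$$
The formulas in parentheses are pairwise incompatible. Hence no finite $\Lambda$-frame satisfies $\varphi$. ∎

### 6.3. Pretransitive analogues of GL

We prove Theorem 3.4. By [Dvo25, Propositions 3.3 and 3.4], $\mathrm{GL}_{\Diamond^2\sigma_2}$ contains $\mathrm{K4}_{\Diamond^2\sigma_2}$, and its frames are exactly the conversely well-founded $\mathrm{K4}_{\Diamond^2\sigma_2}$-frames.

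Call a pair $(a,b)$ *marked* if $aRb$ and there is $e\in R^2(a)$ for which none of $aRe$, $bRe$, $eRb$ holds. Put
$$\rho(p,q,\alpha):=\neg\Diamond q\wedge\Diamond^2(q\wedge\neg\Diamond p)\wedge\Diamond(p\wedge\neg\Diamond q\wedge\alpha),$$
$$\eta(\alpha):=\Diamond\bigl(s\wedge\rho(p,q,\alpha)\bigr)\wedge\Diamond\bigl(\neg s\wedge\rho(p',q',\top)\bigr).$$
The formula $\eta(\top)$ is satisfiable at a world $w$ of a frame iff there are marked pairs $(a,b)$ and $(a',b')$ with distinct $a,a'\in R(w)$. For the "if" direction, use singleton valuations. In the same way, the Sahlqvist formula $\chi:=\neg\eta(\neg\Diamond p')$ expresses the universal condition that $bRb'$ for all such pairs.

Let $\Lambda:=\mathrm{GL}_{\Diamond^2\sigma_2}+\chi$. Its canonical frame validates $\mathrm{K4}_{\Diamond^2\sigma_2}$ and $\chi$, and both conditions pass to subframes. So all conversely well-founded subframes of $\mathcal F_\Lambda$ validate $\Lambda$.

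In a $\Lambda$-frame, two marked pairs as above would give a cycle $bRb'Rb$, which is impossible. So $\neg\eta(\top)$ is valid in all $\Lambda$-frames. It remains to show that $\neg\eta(\top)\notin\Lambda$. For this we use a general frame with limit points, in the spirit of [vB79].

Take the numbers with the relation of Section 6.2, and add worlds $\infty_0,\infty_1,a_0,a_1,r$. Put $B_i:=\{n\mid n\equiv i\}\cup\{\infty_i\}$ and
$$R(\infty_i):=B_{1-i},\qquad R(a_i):=B_{1-i}\cup\{\infty_i\}.$$
Let $r$ see all other worlds.

Call a set $A$ *admissible* if, for each $i$, the set $A\cap B_i$ is either finite and omits $\infty_i$, or is cofinite in $B_i$ and contains $\infty_i$. Admissible sets are closed under Boolean operations. They are also closed under $\Diamond$. If $A$ meets $B_{1-i}$, then it contains a number from $B_{1-i}$, which is seen by $\infty_i$ and by almost all numbers in $B_i$. Otherwise no world of $B_i$ sees a world of $A$.

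Hence the formulas true everywhere under all admissible valuations form a logic $\Lambda'$. We check that $\Lambda\subseteq\Lambda'$.

First, the only marked pairs are $(a_i,\infty_i)$. The root sees every world of $R^2(r)$, so it begins no marked pair. Any world of $B_0$ and any world of $B_1$ are joined by an edge in some direction. If $a\in B_i$, then $e\in B_i$ and $b\in B_{1-i}$, so $(a,b)$ is not marked. If $a=a_i$, then $e\in B_i$, which forces $b\in B_i$ and hence $b=\infty_i$. Since $\infty_0R\infty_1R\infty_0$, we get $\chi\in\Lambda'$.

Next consider the axiom $\Diamond p\to\Diamond(p\wedge\neg\Diamond(p\wedge\Diamond p))$. Let $A=\vartheta(p)$ be admissible, and let $w$ see a world of $A$.

If $w$ sees a number in $A$, let $v$ be the least such number. Then $w$ sees all smaller numbers of the same parity, so $R^2(v)\cap A=\emptyset$. Thus $v$ is the required witness.

If $w$ sees no number in $A$, admissibility leaves two cases. Either $w=a_i$, $\infty_i\in A$ and $A\cap B_{1-i}=\emptyset$, or $w=r$, some $a_j\in A$ and $A\cap(B_0\cup B_1)=\emptyset$. In both cases $w$ sees a world of $A$ with no successors in $A$. So $\Lambda\subseteq\Lambda'$.

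Finally, $\eta(\top)$ is true at $r$ under the admissible valuation
$$\vartheta(s)=\{a_0\},\quad\vartheta(p)=B_0,\quad\vartheta(q)=\{0\},\quad\vartheta(p')=B_1,\quad\vartheta(q')=\{1\}.$$
Hence $\neg\eta(\top)\notin\Lambda$, and $\Lambda$ is Kripke-incomplete. ∎

## 7. Some open problems

### 7.1. Size of countermodels

Our bound $h(k,N)$ is obtained through König's lemma. For a fixed logic satisfying (A), the construction in [Dvo25] gives a much better bound, exponential in a polynomial of the length of the formula. What is the optimal bound in Proposition 4.1?

### 7.2. Non-canonical logics

By Theorem 3.3, a chorded class may have a subclass that is closed under subframes and whose logic lacks the finite model property. Which universal classes have no such subclass? It would also be interesting to find a condition that does for (B) what being chorded does for (A).

## References

[BdRV01] P. Blackburn, M. de Rijke, and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

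[BGJ11] G. Bezhanishvili, S. Ghilardi, and M. Jibladze. An algebraic approach to subframe logics. Modal case. *Notre Dame J. Formal Logic*, 52(2):187–202, 2011.

[CZ97] A. Chagrov and M. Zakharyaschev. *Modal Logic*. Clarendon Press, 1997.

[Dvo25] L. Dvorkin. Finite model property of pretransitive analogues of (w)K4 and GL. *J. Math. Sci.*, 294(6):777–801, 2025. Statement numbers refer to arXiv:2407.08465.

[Edm67] J. Edmonds. Optimum branchings. *J. Res. Nat. Bur. Standards*, 71B:233–240, 1967.

[Fin74] K. Fine. An incomplete logic containing S4. *Theoria*, 40:23–29, 1974.

[Fin75] K. Fine. Some connections between elementary and modal logic. In *Proceedings of the Third Scandinavian Logic Symposium*, pages 15–31. North-Holland, 1975.

[Fin85] K. Fine. Logics containing K4. II. *J. Symb. Log.*, 50:619–651, 1985.

[Jie26] P. M. Jiewertz. Finite model property for path-shortening modal reduction principles. arXiv:2612.24713, 2026.

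[KS25] A. Kudinov and I. Shapirovsky. Two types of filtrations for wK4 and its relatives. arXiv:2401.00457, 2025.

[MOW12] J. Michaliszyn, J. Otop, and P. Witkowski. Satisfiability vs. finite satisfiability in elementary modal logics. In *GandALF 2012*. arXiv:1210.2481.

[Thu12] A. Thue. Über die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. *Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.*, 1:1–67, 1912.

[vB79] J. van Benthem. Syntactic aspects of modal incompleteness theorems. *Theoria*, 45:63–77, 1979.

[Wol93] F. Wolter. *Lattices of Modal Logics*. PhD thesis, Freie Universität Berlin, 1993.
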